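\documentclass{appolb}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Unquenching the meson spectrum: \\ which bare $\rho$ spectra can
reproduce $P$-wave $\pi\pi$ scattering?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Unitarised quark models try to describe scattering data by coupling a bare
confinement spectrum to meson-meson channels. For the $\rho$ family, a
26-channel calculation with an oscillator spectrum succeeded only up to
1.2~GeV, while existing exact inversions involve one bare level and one
channel. Here we solve the problem for any number of levels and channels,
with data on a finite energy range and no direct meson-meson force. A set of
inequalities on partial sums of the bare masses is shown to be necessary and,
if strict, also sufficient. For $P$-wave $\pi\pi$ scattering this gives an
optimal lower bound of about 771~MeV on the bare $\rho$ mass. The unchanged
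oscillator spectrum is shown to reproduce both the phase shifts and the
inelasticities exactly up to 1.85~GeV. The required vertex functions are
constructed from the data, rather than predicted.
\end{abstract}

\section{Introduction}
The levels of a static quark model, such as that of Godfrey and Isgur
\cite{GI}, are not observables. Experiment sees them only after they have been
shifted, broadened, and mixed by strong decay, as the Cornell \cite{Cornell},
Helsinki \cite{Helsinki}, and Nijmegen \cite{Nijmegen} groups showed long ago.
An ``unquenched'' model therefore needs two ingredients, a bare spectrum and
a transition potential. When it fails to describe the data, a fit cannot tell
which of the two is to blame.

The $\rho$ recurrences are a case in point. Rupp, Coito, and van Beveren
\cite{RCB,CRB} used the Resonance-Spectrum Expansion (RSE) to couple the
harmonic-oscillator (HO) levels
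\begin{equation}
m_n=1097,\ 1477,\ 1477,\ 1857,\ 1857,\ \ldots\ \mbox{MeV}
\label{HO}
\end{equation}
to 26 channels. They described the $P$-wave $\pi\pi$ phases up to about
1.2~GeV and found two poles between 1.2 and 1.5~GeV. At higher energies their
phases overshoot, and they suggested that a more flexible transition potential
might help. Since then, a three-channel $S$-matrix fit has been interpreted as
evidence of a $\rho(1250)$ \cite{HKNR}, whereas a dispersive analysis
\cite{PRR1,PRR2} finds $\rho(1450)$ and no lighter recurrence. Neither of
these involves a bare spectrum.

Closest to the present work is that of Li and Wu \cite{LW}. For one bare level
and one channel, they expressed the vertex and the bare mass through the phase
shift at all energies. They also gave a single-channel trace formula for the
sum of all bare masses. Zhao, Ni, and Wu \cite{ZNW} recently applied the
one-level solution to a bare $\rho$ at 845~MeV, again stopping at 1.2~GeV.
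To our knowledge, it has not been determined which spectra are compatible with
inelastic data on a finite range. Here we shall do so, leaving open only
the boundary of the allowed set (see Table~\ref{approaches}).

\begin{table}[h]
\caption{Descriptions of the $P$-wave $\pi\pi$ phase shift $\delta$ and
inelasticity $\eta$.}
\begin{center}
\begin{tabular}{l|l|c|c|l}
\hline\hline
Refs. & Approach & Bare levels & Channels & Data \\ \hline
\cite{RCB,CRB} & RSE fit & HO tower & 26 & $\delta$, to 1.2 GeV \\
\cite{HKNR} & $S$-matrix fit & none & 3 & $\delta,\eta$, to 2 GeV \\
\cite{ZNW} & inversion & 1 & 1 & $\delta$, to 1.2 GeV \\
here & inversion & any & any & $\delta,\eta$, any range \\ \hline
\end{tabular}
\end{center}
\label{approaches}
\end{table}

In Sec.~2 we find the bare spectra compatible with a given multichannel
$S$-matrix. Section~3 treats the case that only the $\pi\pi$ element is known,
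with application to the $\rho$ recurrences. Conclusions follow in Sec.~4.

\section{Mass shifts from unquenching and the eigenphases}
Consider $N$ bare levels $m_1\le m_2\le\ldots$, with $m_n\to\infty$ if
$N=\infty$, and $C<\infty$ meson-meson channels with lowest threshold $E_0>0$.
The only interaction is a real amplitude $f_{ni}(E)/\sqrt{\pi}$ between level
$n$ and the energy-normalised state of channel $i$, which vanishes where that
channel is closed. Put $M=\mathrm{diag}(m_n)$ and $\Gamma=ff^T$, and assume
$\int\mathrm{tr}\,\Gamma\,dE/E<\infty$. This multilevel Friedrichs--Lee model
\cite{FL} has the exactly unitary solution
\begin{equation}
\begin{gathered}
S=1+2iT\,,\qquad T(E)=f^T(E)\,B^{-1}(E+i0)\,f(E)\,,\\
B(z)=M-z+\frac{1}{\pi}\int_{E_0}^\infty\frac{\Gamma(E')\,dE'}{z-E'}\,.
\end{gathered}
\label{model}
\end{equation}
The boundary value $B(E+i0)=X-i\Gamma$, with $X$ real symmetric, exists and is
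invertible for almost all $E$ \cite{Yafaev}. Identities on the real axis are
meant in that sense. The nonrelativistic RSE is the special case
$f_{ni}\propto g_{ni}\sqrt{k_i}\,j_{L_i}(k_ir_0)$. (The implementation in
Ref.~\cite{CRB} adds a subthreshold form factor by hand, and so is not
literally of this form.)

For $0<\theta<\pi$, let $\ell(E,\theta)$ be the number of negative eigenvalues
of $X-\Gamma\cot\theta$. Such counting functions are familiar from the theory
of the spectral shift \cite{Pushnitski}. Define ordered phases
$\pi\ge\beta_1\ge\beta_2\ge\ldots\ge0$ and the total phase $\Delta$ by
\begin{equation}
\beta_n(E)=\bigl|\{\theta:\ \ell(E,\theta)\ge n\}\bigr|\,,\qquad
\Delta=\sum_n\beta_n=\int_0^\pi\ell\,d\theta\,,
\label{beta}
\end{equation}
where $|\ldots|$ denotes length. We call a model {\em admissible} up to an
energy $\Lambda$ if $B(E)>0$ for $E<E_0$, and $\Delta$ is continuous on
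$[E_0,\Lambda]$ with $\Delta(E_0)=0$. This excludes bound states and hidden
jumps of $180^\circ$ in the phase. It holds whenever $f$ is H\"older
continuous and $B(E+i0)$ is invertible for all $E\le\Lambda$.

The $\beta_n$ can be read off from $S$. A vector $c$ is annihilated by
$X-\Gamma\cot\theta$ precisely when $Bc=(\cot\theta-i)ff^Tc$. Hence
$c\mapsto f^Tc$ maps this kernel bijectively onto the eigenspace of $T$ with
eigenvalue $1/(\cot\theta-i)$, which is that of $S$ with eigenvalue
$e^{2i\theta}$. The eigenvalues of $X-\Gamma\cot\theta$ are continuous and
nondecreasing in $\theta$, and we have just seen that they vanish at finitely
many $\theta$ only. So $\ell$ drops at each eigenphase by its multiplicity, and
the $\beta_n$ inside $(0,\pi)$ are exactly the eigenphases in that interval.

To fix the labels, let $S$ be a continuous $C\times C$ matrix, equal to the
identity on closed channels and at $E_0$. Arrange all real $\alpha$ for which
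$e^{2i\alpha}$ is an eigenvalue of $S$, with multiplicity, into continuous
branches
\begin{equation}
\ldots\ge\alpha_0\ge\alpha_1\ge\ldots\,,\quad \alpha_{j+C}=\alpha_j-\pi\,,
\quad \alpha_0(E_0)=\pi\,,\quad \alpha_1(E_0)=0\,.
\end{equation}
They are H\"older continuous if $S$ is. Let $\nu$ be the largest $j$ with
$\alpha_j\ge\pi$. Then $\alpha_1+\ldots+\alpha_C$ equals $\pi\nu$ plus the
eigenphases in $(0,\pi)$. In an admissible model this sum differs from $\Delta$
by a multiple of $\pi$, which vanishes by continuity. Hence exactly $\nu$ of
the $\beta_n$ equal $\pi$, so that
\begin{gather}
\beta_n=\min\{\pi,\max\{0,\alpha_n\}\}\,, \label{clip}\\
\alpha_0\ge\pi\,,\qquad\mbox{and}\qquad \alpha_{N+1}\le0\ \ \mbox{if }
N<\infty\,. \label{count}
\end{gather}
We use Eq.~(\ref{clip}) to define the $\beta_n$ for any given $S$, and put
\begin{equation}
a_n=E_0+\int_{E_0}^\Lambda\Bigl(1-\frac{\beta_n(E)}{\pi}\Bigr)dE\,,\qquad
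a_1\le a_2\le\ldots\le\Lambda\,.
\label{an}
\end{equation}
For narrow resonances without background, $\beta_n$ is a step function and
$a_n$ is the mass of the $n$-th resonance, if that lies below $\Lambda$.
Thus $a_n-m_n$ generalises the mass shift to broad, overlapping states.

\medskip\noindent
{\bf Result 1.} {\em Let $S(E)$ as above be symmetric, unitary, and H\"older
continuous on $[E_0,\Lambda]$, with $S=1$ at finitely many energies only. If an
admissible model with bare masses $m_n$ reproduces $S$, then
Eq.~(\ref{count}) holds and
\begin{equation}
m_1+\ldots+m_k\ \ge\ a_1+\ldots+a_k\qquad\mbox{for every finite } k\le N\,.
\label{major}
\end{equation}
Conversely, if Eq.~(\ref{count}) holds and the inequalities (\ref{major}) are
strict, such a model exists. If $m_n>a_n$ for all $n$, its vertices can be
taken bounded.}

\medskip\noindent
{\em Necessity.} Only the inequalities (\ref{major}) remain to be shown. Let
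$B_k$ be the block of $B$ belonging to the lowest $k$ levels, and define
$\ell_k$ and $\Delta_k$ from it as in Eq.~(\ref{beta}). Restricting a quadratic
form to a subspace cannot increase its number of negative eigenvalues. Hence
$\ell_k\le\min\{k,\ell\}$, and integration over $\theta$ gives
\begin{equation}
\Delta_k\ \le\ \beta_1+\ldots+\beta_k\ \le\ k\pi\,.
\label{block}
\end{equation}

For $\mathrm{Im}\,z>0$, write $B_k=X_k-iY_k$, with $X_k,Y_k$ real symmetric and
$Y_k>0$. If $\kappa_j$ are the eigenvalues of $Y_k^{-1/2}X_kY_k^{-1/2}$, then
$\det B_k=\det Y_k\prod_j(\kappa_j-i)$. So
$\sum_j\mathrm{arccot}\,\kappa_j\in(0,k\pi)$ is a continuous branch of
$-\arg\det B_k$. It equals the $\theta$-integral of the number of negative
eigenvalues of $X_k-Y_k\cot\theta$. It therefore tends to $0$ for $z\to E<E_0$.
It tends to $\Delta_k(E)$ wherever $B_k(E+i0)$ exists and is invertible, since
the limiting matrix is then singular for finitely many $\theta$ only.

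Thus $h(z)=\ln[\det B_k(z)/(E_0-z)^k]$ has a bounded imaginary part, with
boundary value $0$ below $E_0$ and $k\pi-\Delta_k\ge0$ above. For
$x\to-\infty$ the integral in Eq.~(\ref{model}) vanishes, so that $h(x)\to0$
and $(E_0-x)h(x)\to\sum_{n\le k}(m_n-E_0)$. The Poisson representation gives a
once-subtracted dispersion relation for $h$. By monotone convergence we may
send the subtraction point to $-\infty$, which yields
\begin{equation}
h(x)=\int_{E_0}^\infty\frac{k-\Delta_k(E)/\pi}{E-x}\,dE\,,\qquad x<E_0\,.
\end{equation}
Multiplying by $E_0-x$ and using monotone convergence once more, we obtain a
trace formula of Krein's type \cite{Yafaev,LW},
\begin{equation}
\sum_{n\le k}(m_n-E_0)=\int_{E_0}^\infty\Bigl(k-\frac{\Delta_k}{\pi}\Bigr)dE\,.
\end{equation}
The integrand is nonnegative. Discarding $E>\Lambda$ and inserting
Eq.~(\ref{block}) gives Eq.~(\ref{major}). With the $\beta_n$ defined by
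Eq.~(\ref{beta}), this argument needs no smoothness of $S$.

\medskip\noindent
{\em Sufficiency.} We may take $N$ finite. For an infinite tower, choose $N'$
with $\alpha_{N'+1}\le0$ on $[E_0,\Lambda]$ and $m_{N'+1}>\Lambda$, and leave
the levels beyond $N'$ uncoupled. The construction has three steps.

(i) The building block is the one-level solution of Ref.~\cite{LW}, which we
need for phases with jumps. Let $\psi(E)\in[0,\pi]$ be piecewise H\"older
continuous, with $\psi(E_0)=0$, with $\psi=\pi$ at large $E$, and with finitely
many jumps $J$, all obeying $|J|<\pi$. Put
\begin{equation}
\begin{gathered}
b(z)=(E_0-z)\exp\int_{E_0}^\infty\frac{1-\psi(E')/\pi}{E'-z}\,dE'\,,\\
m[\psi]=E_0+\int_{E_0}^\infty\Bigl(1-\frac{\psi}{\pi}\Bigr)dE\,.
\end{gathered}
\label{b}
\end{equation}
Then $b>0$ below $E_0$, $b(E+i0)=|b|e^{-i\psi}$ above, and
$b(z)=m[\psi]-z+O(1/z)$ at infinity. Near a jump at $E=e$ one has
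$|b|\sim|z-e|^{J/\pi}$, which is integrable. Elsewhere, also at $E_0$, the
boundary values are continuous and nonzero. Cauchy's formula then gives
\begin{equation}
b(z)=m[\psi]-z+\frac1\pi\int\frac{\gamma(E')\,dE'}{z-E'}\,,\qquad
\gamma=|b|\sin\psi\ge0\,,
\label{cauchy}
\end{equation}
with $\gamma$ integrable and of compact support.

(ii) Next we distribute the phases over the levels. We want functions
$\psi_1,\ldots,\psi_N$ on $[E_0,\Lambda]$ that are at each energy a permutation
of $\beta_1,\ldots,\beta_N$, have only jumps as allowed in (i), and satisfy
\begin{equation}
A_n\equiv E_0+\int_{E_0}^\Lambda\Bigl(1-\frac{\psi_n}{\pi}\Bigr)dE\ <\ m_n\,.
\label{An}
\end{equation}
If $m_n>a_n$ for all $n$, simply take $\psi_n=\beta_n$.

Otherwise, pick $\epsilon>0$ such that the numbers $m_n-\epsilon$ still obey
Eq.~(\ref{major}). For increasingly ordered sequences, these inequalities imply
$m_n-\epsilon\ge(Pa)_n$ for some doubly stochastic matrix $P$, and any such $P$
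is a convex combination of permutation matrices \cite{MOA}. So there are
weights $p_\sigma\ge0$, summing to 1, with
$\sum_\sigma p_\sigma a_{\sigma(n)}\le m_n-\epsilon$. Divide $[E_0,\Lambda]$
into short cells, and each cell into pieces of relative length $p_\sigma$, on
which we set $\psi_n=\beta_{\sigma(n)}$. By uniform continuity,
$A_n\to\sum_\sigma p_\sigma a_{\sigma(n)}$ as the cells shrink. Hence
Eq.~(\ref{An}) holds for some finite partition.

Some jumps may still equal $\pm\pi$. To remove these, displace the switching
points slightly so that $S\ne1$ at each of them. Near such a point, some
$\beta_l$ lies strictly between $0$ and $\pi$. The transpositions $(l\,j)$
generate all permutations, and each causes jumps of size
$|\beta_l-\beta_j|<\pi$. So we replace the switch by a succession of such
transpositions, at distinct energies close enough to preserve Eq.~(\ref{An}).

(iii) Since $S$ is symmetric and unitary, it has real orthonormal eigenvectors,
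which can be chosen measurably in $E$. To each level with $0<\psi_n<\pi$ assign
an eigenvector $u_n(E)$ from this set, with eigenvalue $e^{2i\psi_n}$ and a
different one for each level. It has no components in closed channels.

Now continue the $\psi_n$ above $\Lambda$, piecewise linearly. Within a short
interval, first raise those inside $(0,\pi)$ to $\pi$, with their $u_n$ frozen.
Then raise those equal to $0$, one at a time. If the interval is short enough,
we still have $m[\psi_n]<m_n$. Finally, give each $\psi_n$ in turn a triangular
dip below $\pi$, with an area such that $m[\psi_n]=m_n$. In the last two
stages only one level is coupled at a time, and we let $u_n$ point along the
lowest channel. With $b_n$ and $\gamma_n$ built from $\psi_n$, define
\begin{equation}
f_{ni}(E)=\sqrt{\gamma_n(E)}\;u_{ni}(E)\,.
\label{vertex}
\end{equation}
At every energy the $u_n$ with $\gamma_n\neq0$ are orthonormal, so
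$\Gamma=\mathrm{diag}(\gamma_n)$. By Eq.~(\ref{cauchy}), the model with these
vertices and the prescribed $m_n$ has $B=\mathrm{diag}(b_n)$. On
$[E_0,\Lambda]$ this gives
\begin{equation}
T=\sum_n\frac{\gamma_n}{b_n}\,u_nu_n^T
=\sum_ne^{i\psi_n}\sin\psi_n\;u_nu_n^T=\frac{S-1}{2i}\,.
\end{equation}
The model is admissible, as $b_n>0$ below $E_0$ and
$\Delta=\sum_n\psi_n=\sum_n\beta_n$ is continuous. Without switches the
$\gamma_n$ are continuous, and so the vertices are bounded. This completes the
proof.

\medskip
Thus the summed shift of the lowest $k$ states is never positive, though an
individual excited state may move upwards. Moreover, raising any bare mass
preserves Eq.~(\ref{major}). So scattering data on a finite range set no upper
limit on the downward shifts, whose wide spread among models was tabulated in
Ref.~\cite{RCB}. Any such limit must come from knowledge of the vertices.

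\section{Modelling \boldmath{$\rho$} recurrences and \boldmath{$P$}-wave
\boldmath{$\pi\pi$} scattering}
For the $\rho$ family we take as input only the $\pi\pi$ element,
\begin{equation}
t=\frac{\eta e^{2i\delta}-1}{2i}=|t|\,e^{i\varphi}\,,
\end{equation}
with $E_0=2m_\pi$. Following Ref.~\cite{PRR1}, we let $\pi\pi$ be the only open
channel up to the $\omega\pi$ threshold $E_1=922$~MeV, and take $\Lambda>E_1$.
We assume that $\delta$ and $\eta$ are H\"older continuous, that $\delta$ rises
from $0$ at threshold, and that $t\ne0$ for $E_0<E\le\Lambda$. Unitarity,
$\mathrm{Im}\,t\ge|t|^2$, then gives $0<\varphi<\pi$, with $\varphi=\delta$
below $E_1$. The use of $\varphi$ to handle absorption goes back to work on
separable potentials \cite{LM}. Define
\begin{equation}
m_{\rm el}=E_0+\int_{E_0}^{E_1}\Bigl(1-\frac{\delta}{\pi}\Bigr)dE\,,\qquad
I=\int_{E_1}^{\Lambda}\Bigl(1-\frac{\varphi}{\pi}\Bigr)dE\,.
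\label{mel}
\end{equation}
Whatever the data, $m_{\rm el}<E_1$ and $E_1+I<\Lambda$.

\medskip\noindent
{\bf Result 2.} {\em If an admissible model reproduces $\delta$ and $\eta$ on
$[E_0,\Lambda]$, then
\begin{align}
m_1+\ldots+m_k&\ \ge\ m_{\rm el}+(k-1)E_1 &&\mbox{for all } k<N\,,
\label{pipi1}\\
m_1+\ldots+m_N&\ \ge\ m_{\rm el}+(N-1)E_1+I &&\mbox{if } N<\infty\,.
\label{pipi2}
\end{align}
Conversely, if these inequalities are strict, such a model exists.}

\medskip\noindent
{\em Necessity.} Below $E_1$ we have $\beta_1=\delta$, and all other $\beta_n$
vanish. Hence $a_1\ge m_{\rm el}$ and $a_n\ge E_1$ for $n\ge2$. Above $E_1$,
the amplitude $t\neq0$ is a combination of the numbers
$e^{i\beta_n}\sin\beta_n$ with nonnegative coefficients. For finite $N$ this
forces $\beta_N\le\varphi$, which raises the bound on $a_N$ by $I$. Now apply
Eq.~(\ref{major}).

\medskip\noindent
{\em Sufficiency.} An infinite tower may be truncated at any $N\ge2$ with
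$m_N>\Lambda$. The strict form of Eq.~(\ref{pipi2}) then follows from
Eq.~(\ref{pipi1}) and $\Lambda>E_1+I$. Let $\chi(E)$ be a nondecreasing
Lipschitz function with $\chi=0$ below $E_1$ and $\chi\le(N-1)\pi$. Complete
the data to the unitary two-channel matrix
\begin{equation}
S=\begin{pmatrix}\eta\,e^{2i\delta}& i\sqrt{1-\eta^2}\,e^{i\Delta}\\
i\sqrt{1-\eta^2}\,e^{i\Delta}&\eta\,e^{2i(\Delta-\delta)}\end{pmatrix},
\qquad\Delta=\varphi+\chi\,.
\label{S2}
\end{equation}
It is H\"older continuous, reduces to $\mathrm{diag}(e^{2i\delta},1)$ below
$E_1$, and has $\alpha_1+\alpha_2=\Delta$. Furthermore,
\begin{equation}
\det(S-1)=2e^{i\Delta}\bigl[\cos\Delta-\eta\cos(2\delta-\Delta)\bigr]
=-4|t|\,e^{i\Delta}\sin\chi\,.
\end{equation}
The two branches in $[0,\pi)$ obey
$\alpha_{\nu+1}+\alpha_{\nu+2}=\varphi+\chi-\pi\nu$. If $\chi$ is a multiple of
$\pi$, the eigenvalues of $S$ are $e^{2i\varphi}$ and $1$. Then
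$\alpha_{\nu+1}=\varphi$, $\alpha_{\nu+2}=0$, and $\chi=\pi\nu$. Otherwise both
branches lie inside $(0,\pi)$, and they enclose $\varphi$, since $t$ is a
convex combination of the two eigenamplitudes. Their sum then lies in
$(\varphi,\varphi+\pi)$. In either case
\begin{equation}
\nu=\lfloor\chi/\pi\rfloor\,,\qquad\beta_1\ge\varphi\,,
\label{nu}
\end{equation}
and Eq.~(\ref{count}) holds.

Now let $\chi$ reach $(N-1)\pi$ at $E_1+\epsilon$. Beyond that energy
$\beta_n=\pi$ for $n<N$, and $\beta_N=\varphi$. So each $a_n$ exceeds the lower
bound found above by at most $\epsilon$. For small $\epsilon$ the inequalities
(\ref{major}) are strict, and Result~1 supplies the model. This completes the
proof.

\medskip
Two channels are the minimum. Replacing $f_{n2}$ by $f_{n2}v_i(E)$, with $v$
any real unit vector in the open inelastic channels, changes neither $\Gamma$
nor $t$. So the inelasticity can be shared at will among the 25 inelastic
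channels of Ref.~\cite{RCB}, wherever they are open.

For a confining spectrum with $m_2\ge E_1$, Result~2 reduces to the single
sufficient condition $m_1>m_{\rm el}$. The HO spectrum (\ref{HO}) satisfies it
whatever the data, since $1097~\mbox{MeV}>E_1>m_{\rm el}$. {\em It can
therefore reproduce $\delta$ and $\eta$ exactly, up to any energy.} To be
explicit, take $\Lambda=1850$~MeV, where Global Fit~I of Ref.~\cite{PRR1} ends.
Keep four levels, and let $\chi$ reach $3\pi$ at an energy $q<1097$~MeV. By
Eq.~(\ref{nu}), $a_1,a_2,a_3\le q$, while $a_4\le\Lambda<1857$~MeV. So
$m_n>a_n$, and Eqs.~(\ref{b})--(\ref{vertex}) with $\psi_n=\beta_n$ give
bounded vertices by quadrature. As $t$ equals the input on the real axis, any
analytic continuation also has the input's poles and residues, including those
of $\rho(770)$.

To put numbers on Eq.~(\ref{mel}), we use the central values of the simpler
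constrained parametrisation in Appendix~B of Ref.~\cite{KPY}, which extends to
1420~MeV. Simpson's rule, applied by hand to Table~\ref{phases}, gives
\begin{equation}
m_{\rm el}\simeq771\ \mbox{MeV}\,,\qquad
I\simeq74\ \mbox{MeV}\quad\mbox{for }\Lambda=1420\ \mbox{MeV}\,.
\label{numbers}
\end{equation}
We have not propagated the errors. They are sizeable for $I$, owing to the
poorly known $\eta$.

\begin{table}[h]
\caption{Phase $\varphi$ (degrees) versus energy (MeV), from the
parametrisation of Ref.~\cite{KPY}, in which $\varphi=\delta$ up to 992~MeV.}
\begin{center}
\begin{tabular}{c|cccccccc}
\hline\hline
$E$ & 280 & 320 & 360 & 400 & 440 & 480 & 520 & 560 \\
$\varphi$ & 0.0 & 0.3 & 1.0 & 1.9 & 3.1 & 4.7 & 6.9 & 9.9 \\ \hline
$E$ & 600 & 640 & 680 & 720 & 760 & 800 & 840 & 880 \\
$\varphi$ & 14.2 & 20.7 & 31.5 & 50.1 & 79.1 & 108.8 & 128.2 & 139.5 \\ \hline
$E$ & 920 & 922 & 957 & 992 & 1099 & 1206 & 1313 & 1420 \\
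$\varphi$ & 146.4 & 146.7 & 150.7 & 153.8 & 156.3 & 155.5 & 151.8 & 149.3 \\
\hline
\end{tabular}
\end{center}
\label{phases}
\end{table}

Three consequences follow. First, no admissible model fitting the elastic
phases has a bare $\rho$ below $m_{\rm el}$, and this bound cannot be improved
for an infinite tower. A model with a single level needs
$m_1\ge m_{\rm el}+I$. At central values, the 845~MeV of Ref.~\cite{ZNW} is
then used up already at about 1.42~GeV. Since $|t-i/2|=\eta/2$ implies
$|\cos\varphi|\le\eta$, every further 100~MeV with $\eta\le0.7$ adds at least
25~MeV to $I$, and $\eta$ drops to about 0.5 above 1.4~GeV \cite{PRR1}.
The same ground state is allowed up to any energy once a tower of recurrences
above $E_1$ is included.

Second, the HO spectrum does constrain the total phase. Below $E_1$ the
$\beta_n$ are known, and above it $\beta_1+\beta_2+\beta_3\le\Delta$. So
Eq.~(\ref{major}) with $k=3$ and $\Lambda=1850$~MeV gives
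\begin{equation}
\frac1\pi\int_{E_1}^\Lambda\Delta\,dE\ \ge\
3\Lambda-E_1+m_{\rm el}-(m_1+m_2+m_3)\ \simeq\ 1348\ \mbox{MeV}\,.
\end{equation}
The average of $\Delta$ between 0.92 and 1.85~GeV must therefore be at least
about $260^\circ$, for any vertices that fit the elastic phases. The measured
$\pi\pi$ phase levels off near $180^\circ$, so the excess has to be carried by
the inelastic channels. This suggests, but does not prove, that the overshoot
in Ref.~\cite{RCB} arises because rigid couplings pass part of the excess on to
$\pi\pi$.

Third, the fit does not fix where the excess builds up. Between $E_1$ and
1420~MeV one has $90^\circ\le\delta\le180^\circ$ \cite{KPY}, so
$\mathrm{Re}\,t\le0$ and $\beta_1\ge\varphi\ge90^\circ$. For any
$q\le1470$~MeV it follows that $a_1\le(771+249+50)$~MeV, which is below $m_1$,
while $a_2,a_3\le q<1477$~MeV. The four-level solution thus works for every
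$\chi$ of the above kind that reaches $3\pi$ by 1470~MeV. In one such model the
total phase gains an extra $180^\circ$ around 1.25~GeV. In another it equals
$\varphi<180^\circ$ all the way to 1.4~GeV. Both have the bare spectrum
(\ref{HO}) and identical $\delta$ and $\eta$. Whether $t$ itself has a
$\rho(1250)$ pole \cite{HKNR,PRR2} is a separate question of analytic
continuation, which we do not settle.

\section{Conclusions}
For quark models in which mesons interact only through bare states, we have
determined which spectra can reproduce given scattering data, apart from the
cases of equality. This extends the one-level elastic inversion of
Refs.~\cite{LW,ZNW} to any number of levels and channels. It also shows that
the breakdown at 1.2~GeV in Ref.~\cite{RCB} is not forced by the HO spectrum.
With other vertices, the same levels give the phases and inelasticities exactly
over the whole measured range.

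The price is that these vertices are functions built from the data. They are
not unique, and they have neither the Bessel shape nor the coupling ratios of
the RSE. Whether a few extra decay radii would suffice for a good fit remains
open. Sharper tests of a bare spectrum require all the eigenphases, which
coupled-channel experimental or lattice analyses could supply as input to
Eq.~(\ref{major}).

\begin{thebibliography}{99}
\bibitem{GI} S.~Godfrey, N.~Isgur, Phys.\ Rev.\ D {\bf 32}, 189 (1985).
\bibitem{Cornell} E.~Eichten {\it et al.}, Phys.\ Rev.\ D {\bf 17}, 3090 (1978).
\bibitem{Helsinki} N.~A.~T\"ornqvist, Annals Phys.\ {\bf 123}, 1 (1979).
\bibitem{Nijmegen} E.~van Beveren, G.~Rupp, T.~A.~Rijken, C.~Dullemond,
Phys.\ Rev.\ D {\bf 27}, 1527 (1983).
\bibitem{RCB} G.~Rupp, S.~Coito, E.~van Beveren, {\it Unquenching the meson
spectrum: a model study of excited $\rho$ resonances}, Workshop ``Excited QCD
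2016''.
\bibitem{CRB} S.~Coito, G.~Rupp, E.~van Beveren, arXiv:1510.00938.
\bibitem{HKNR} N.~Hammoud, R.~Kami\'nski, V.~Nazari, G.~Rupp,
Phys.\ Rev.\ D {\bf 102}, 054029 (2020) [arXiv:2009.06317].
\bibitem{PRR1} J.~R.~Pel\'aez, P.~Rab\'an, J.~Ruiz de Elvira, arXiv:2412.15327.
\bibitem{PRR2} J.~R.~Pel\'aez, P.~Rab\'an, J.~Ruiz de Elvira, arXiv:2512.09033.
\bibitem{LW} Y.~Li, J.-J.~Wu, arXiv:2204.05510.
\bibitem{ZNW} W.-Z.~Zhao, R.-H.~Ni, J.-J.~Wu, arXiv:2604.24270.
\bibitem{FL} K.~O.~Friedrichs, Commun.\ Pure Appl.\ Math.\ {\bf 1}, 361 (1948);
T.~D.~Lee, Phys.\ Rev.\ {\bf 95}, 1329 (1954);
Z.~Xiao, Z.-Y.~Zhou, arXiv:2310.14937.
\bibitem{Yafaev} D.~R.~Yafaev, {\it Mathematical Scattering Theory: General
Theory}, AMS, Providence, 1992.
\bibitem{Pushnitski} A.~Pushnitski, J.\ Funct.\ Anal.\ {\bf 183}, 269 (2001)
[arXiv:math/9911182]. For related bounds on the spectral shift in terms of
singular values, see D.~Hundertmark, B.~Simon, J.\ Anal.\ Math.\ {\bf 87}, 199
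(2002).
\bibitem{MOA} A.~W.~Marshall, I.~Olkin, B.~C.~Arnold, {\it Inequalities: Theory
of Majorization and Its Applications}, 2nd ed., Springer, New York, 2011,
Chaps.~2 and 5.
\bibitem{LM} J.~T.~Londergan, E.~J.~Moniz, Phys.\ Lett.\ B {\bf 45}, 195 (1973).
\bibitem{KPY} R.~Kami\'nski, J.~R.~Pel\'aez, F.~J.~Yndur\'ain,
Phys.\ Rev.\ D {\bf 77}, 054015 (2008) [arXiv:0710.1150].
\end{thebibliography}

\end{document}
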